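\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Groth}{{\mathfrak G}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{$K$-theoretic Schubert structure constants as Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every structure constant for the multiplication of Grothendieck
polynomials is, up to its predicted sign, the top Chern number of an explicit
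vector bundle on a resolved triple intersection of Schubert varieties. This
includes the stable Grothendieck coefficients and the $K$-theoretic quiver
coefficients of [Buch-Kresch-Shimozono-Tamvakis-Yong '08]. The same holds in
the dual basis of ideal sheaves. There the bundle has a section with simple
zeros, so each constant is a number of solutions. The proofs rest on a general
position theorem that compares a Schubert problem with an independent copy of
itself.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Structure constants}

Let $X$ be the variety of complete flags in $V=\C^n$, and let
$N=\binom n2$ be its dimension. For a flag $F$ and $w\in S_n$, the Schubert
cell $X_w^\circ(F)$ consists of the flags $S$ for which $V$ has a basis
$f_1,\dots,f_n$ with
\[ F_j=\langle f_1,\dots,f_j\rangle \quad\text{and}\quad
   S_i=\langle f_{w(1)},\dots,f_{w(i)}\rangle \]
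for all $i$ and $j$. Its closure $X_w(F)$ has dimension $\ell(w)$. Let
$\OO_w\in K(X)$ be the class of the structure sheaf of $X_w(F)$, and let
$\II_w$ be the class of the ideal sheaf of its boundary. Write
$\OO^w=\OO_{w_0w}$ and $\II^w=\II_{w_0w}$, where $w_0$ is the longest
permutation. The class $\OO^w$ is represented by the Grothendieck polynomial
$\Groth_w$ of Lascoux and Sch\"utzenberger \cite{LS}. Both families are bases
of $K(X)$, and they are dual for the Euler characteristic \cite{Br2}:
\begin{equation}\label{E:dual}
  \chi(\OO^u\,\II_w)=\chi(\II^u\,\OO_w)=\delta_{u,w}\,.
\end{equation}
Hence the coefficients in $\OO^u\OO^v=\sum c_{u,v}^w\OO^w$ and
$\II^u\II^v=\sum p_{u,v}^w\II^w$ are
\begin{equation}\label{E:consts}
  c_{u,v}^w=\chi(\II_w\,\OO^u\,\OO^v)\,,\qquad
  p_{u,v}^w=\chi(\II^u\,\II^v\,\OO_w)\,.
\end{equation}

Set $d=\ell(w)-\ell(u)-\ell(v)$. When $d=0$ both numbers count the points of a
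triple intersection of Schubert varieties. When $d>0$ this intersection has
dimension $d$, and the numbers are Euler characteristics of sheaves on it.
Brion used vanishing theorems to prove that $(-1)^dc_{u,v}^w\geq0$ \cite{Br1}.

Combinatorial rules are known for several families of these constants.
Buch gave one for Grassmannians \cite{Bu1}. Buch, Kresch, Shimozono, Tamvakis,
and Yong gave rules for stable Grothendieck coefficients and $K$-theoretic
quiver coefficients \cite{BKSTY}, which are structure constants by
\cite{Bu2,BSY}. For further families see \cite{KZJ,FGX}. Positive formulas for
all triples with $d=0$ have recently been given by Spink and Tewari \cite{ST},
by Lam \cite{La}, and in \cite{W3F}.

Our aim is to turn the constants with $d>0$ into ordinary intersection numbers.
It costs nothing to allow more than three factors. Fix permutations
$w_1,\dots,w_m\in S_n$ and an integer $1\leq r\leq m$, and set
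\[ \kappa=\chi(\II_{w_1}\cdots\II_{w_r}\,\OO_{w_{r+1}}\cdots\OO_{w_m})\,,
   \qquad d=N-\sum_{a=1}^m\bigl(N-\ell(w_a)\bigr)\,. \]
The constants \eqref{E:consts} are the cases $(m,r)=(3,1)$ and $(3,2)$.

\subsection{A vector bundle}\label{S:bundle}

Let $Z_w(F)$ be the variety of arrays $(U_{ij})_{0\leq i,j\leq n}$ of subspaces
of $V$, increasing in both indices, such that
\[ U_{0j}=F_j \quad\text{and}\quad
   \dim U_{ij}=i+j-\#\{k\leq i: w(k)\leq j\}\,. \]
This is a Bott-Samelson resolution of $X_w(F)$, with map given by $S_i=U_{i0}$.
We always have $U_{ij}\supset S_i+F_j$, with equality over the Schubert cell.

Choose general flags $F^1,\dots,F^m$, and for each $a$ a basis
$f^a_1,\dots,f^a_n$ of $V$ with $f^a_j\in F^a_j$. By Kleiman's theorem
\cite{Kl}, the fiber product
\[ Y=Z_{w_1}(F^1)\times_X\dots\times_X Z_{w_m}(F^m) \]
is empty or smooth of pure dimension $d$. It carries tautological bundles $S_i$
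and $U^a_{ij}$. Writing $U^\perp\subset V^*$ for annihilators, we define
\[ \cA=\bigoplus_{a,i}\cA^a_i\,,\qquad
   \cA^a_i=\begin{cases}
     \bigl(U^a_{i-1,\,w_a(i)-1}\bigr)^\perp &\text{if $a\leq r$,}\\
     \bigl(U^a_{i,\,w_a(i)}\bigr)^\perp &\text{if $a>r$.}
   \end{cases} \]

We also need constants that are independent of the flags $F^a$. Fix a flag $E$,
and choose general vectors $e^a_i\in E_i$ for all $a$ and $i$. A point
$\eta=(\eta^a_i)$ of a fiber of $\cA$ then determines endomorphisms
\begin{equation}\label{E:phi}
  \phi_a=\sum_{i=1}^n e^a_i\otimes\eta^a_i\in\End(V)\,.
\end{equation}
Since $\eta^a_i$ vanishes on $S_{i-1}$, they belong to the bundle
\[ \cB=\{\psi\in\End(V):\psi(S_i)\subset E_i\text{ for all $i$}\}\,. \]
We obtain a map of vector bundles on $Y$,
\[ \mu:\cA\to\cB\oplus\OO_Y^{\,n(r-1)}\,,\qquad
   \mu(\eta)=\Bigl(\phi_1+\dots+\phi_m\,,\
   \bigl(\eta^a_i(f^a_{w_a(i)})\bigr)_{a<r,\ 1\leq i\leq n}\Bigr)\,. \]
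In the case $r=1$ of Grothendieck polynomials, $\mu$ is just the sum of the
$\phi_a$.

\begin{thm}\label{T:chern}
The map $\mu$ is injective on every fiber. Its cokernel $\cE$ is a vector
bundle of rank $d$ on $Y$, and
\[ (-1)^d\,\kappa=\int_Y c_d(\cE)\,. \]
\end{thm}

\begin{example}
The coefficient of $\Groth_{321}$ in $\Groth_{213}\Groth_{132}$ is $-1$. Here
$r=1$ and $(w_1,w_2,w_3)=(321,231,312)$, and $Y$ is a rational curve on which
$S_1$ and $S_2$ have degree $-1$. Thus $\cB$ has degree $-2$. The summands of
$\cA$ of nonzero degree are $\cA^1_2=(S_1+F^1_1)^\perp$ and
$\cA^1_3=\cA^3_2=S_2^\perp$, each of degree $-1$. So $\cE$ is a line bundle of
degree $1$.
\end{example}

\subsection{Counting solutions}

When $r\geq2$, the trivial summand of the target of $\mu$ supplies sections of
$\cE$, whose zeros can be described without reference to $Y$. Define flags
$E^a$ by
\[ E^a_j=\langle\, e^a_i : w_a(i)\leq j\,\rangle\,. \]
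They are general subject to the conditions $E\in X^\circ_{w_a}(E^a)$. In other
words, $E$ solves a second Schubert problem of the same type as the first.

\begin{thm}\label{T:count}
Assume that $r\geq2$, and choose general scalars $\lambda^a_i$ for $a<r$ and
$1\leq i\leq n$. Then $(-1)^d\kappa$ is the number of tuples
$(S,\phi_1,\dots,\phi_m)$, with $S\in\bigcap_a X^\circ_{w_a}(F^a)$ and
$\phi_a\in\End(V)$, such that
\begin{enumerate}
\item[(i)] $\phi_1+\dots+\phi_m=0$, and $\phi_a(S_i)\subset E_i$ for all $a$
  and $i$;
\item[(ii)] $\phi_a(F^a_j)\subset E^a_j$ for $a\leq r$, and
  $\phi_a(F^a_j)\subset E^a_{j-1}$ for $a>r$, for all $j$;
\item[(iii)] $\phi_a(f^a_{w_a(i)})\equiv\lambda^a_i\,e^a_i$ modulo
  $E^a_{w_a(i)-1}$, for $a<r$ and all $i$.
\end{enumerate}
\end{thm}

No multiplicities occur in this count. Conditions (ii) and (iii) force $\phi_1$
to be invertible, so $S=\phi_1^{-1}(E)$ is determined by the matrices.

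\begin{example}
Let $(m,r)=(3,2)$, $w_1=w_2=w_0$, and $w_3=w_0s_1$. The third condition is
$S_1\subset F^3_{n-1}$, and $d=N-1$. We have $\II_{w_0}^2=[\omega_X]$ and
$\OO_{w_3}=1-[S_1]$, so Serre duality gives $(-1)^d\kappa=n-1$.

To solve the equations, choose bases of the source and the target in which (ii)
and (iii) say that $\phi_1$ is upper unitriangular and $\phi_2$ is lower
triangular. We must have $\phi_3=z\,e\,\eta$ with $z\in\C$, where the column
vector $e$ spans $E_1$ and the row vector $\eta$ defines $F^3_{n-1}$. Hence
$\phi_1=1-zJ$, where $J$ is the strictly upper triangular part of $e\,\eta$.
The condition $S_1\subset F^3_{n-1}$ becomes
\[ 0=\eta\,(1-zJ)^{-1}e
    =\frac1z\Bigl(\prod_{i=1}^n(1+z\,e_i\eta_i)-1\Bigr)\,, \]
which has $n-1$ solutions.
\end{example}

These results fall short of a combinatorial Littlewood-Richardson rule for
$K(X)$. The solutions in Theorem~\ref{T:count} are complex matrices, and we do
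not prove that their number is a $\#\mathrm{P}$ function. Also, for $r=1$ we do
not construct a section of $\cE$ with simple zeros. In the basis of structure
sheaves, Theorem~\ref{T:count} therefore counts only certain sums of constants
(Corollary~\ref{C:sums}).

\subsection{General position}

The main point is the injectivity of $\mu$ at \emph{every} point of $Y$. Let
$P=X^m$ be the space of tuples $F=(F^1,\dots,F^m)$.

\begin{thm}\label{T:general}
Let $\cS\subset X\times P$ be an irreducible closed subvariety that maps onto
$P$, and let $(F,(S',F'))$ be a general point of $P\times\cS$. Suppose that
$(S,F)\in\cS$, and that $\phi_1,\dots,\phi_m\in\End(V)$ have sum zero and
satisfy, for all $i$ and $j$,
\begin{align*}
  \phi_a(S_i)&\subset S'_i \ \text{ and }\ \phi_a(F^a_j)\subset F'^{\,a}_j
     &&\text{for all $a$,}\\
  \phi_a(F^a_j)&\subset F'^{\,a}_{j-1} &&\text{for all $a\neq r$.}
\end{align*}
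Then $\phi_1=\dots=\phi_m=0$.
\end{thm}

For $(S',F')=(S,F)$ the analogous statement is Kleiman transversality, written
in terms of conormal vectors. Replacing one copy of a configuration by an
independent general copy is an idea familiar from the work of Schofield
\cite{Sc} and Belkale \cite{Be}, and it is also present in the two-sided Borel
action of \cite{La}. The difficulty in Theorem~\ref{T:general} is that $S$ may
be chosen after $(S',F')$, so semicontinuity does not apply.

Theorem~\ref{T:count} is modeled on the description of topological Euler
characteristics as numbers of critical points \cite{Hu}. For such Euler
characteristics in Schubert calculus, see \cite{SSW}.

\subsection{Outline of the paper}

Section~\ref{S:groth} expresses $\kappa$ as an integral of Chern classes over
$Y$. Section~\ref{S:general} proves Theorem~\ref{T:general}. In
Section~\ref{S:proofs} we deduce Theorems \ref{T:chern} and \ref{T:count} and
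apply them to structure constants and quiver coefficients.

\section{Grothendieck polynomials and Chern classes}\label{S:groth}

Let $L_i\in K(X)$ be the class of $S_i/S_{i-1}$, and let $t_i\in H^2(X)$ be its
first Chern class. The ring $K(X)$ is generated by the elements $L_i-1$, and
$H^*(X)$ by the $t_i$. In both cases the relations are the elementary symmetric
polynomials in the generators. So there is a ring isomorphism
\[ \zeta:K(X)\to H^*(X)\,,\qquad \zeta(L_i)=1+t_i\,. \]
It amounts to reading a Grothendieck polynomial as a cohomology class, as in
Lenart's expansion of Grothendieck polynomials in Schubert polynomials
\cite{Le}. Isomorphisms of this kind, with Riemann-Roch formulas like
Lemma~\ref{L:RR}, are used for matroids in \cite{BEST,LLPP}. The class of a
point in $K(X)$ is $\prod(1-L_i)^{n-i}$, and $\zeta$ maps it to the class of a
point in $H^*(X)$.

Let $p_k$ be the projection from $X$ that forgets $S_k$. We denote the operator
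$p_k^*\,p_{k*}$ by $\pi_k$ in $K$-theory and by $\partial_k$ in cohomology.
These operators are self-adjoint for the pairings $\chi(fg)$ and $\int_X fg$,
and on polynomial representatives they are given by
\[ \pi_kf=\frac{L_{k+1}f-L_k\,s_kf}{L_{k+1}-L_k}\,,\qquad
   \partial_kg=\frac{g-s_kg}{t_{k+1}-t_k}\,. \]
It follows that
\begin{equation}\label{E:ops}
  \zeta(\pi_kf)=\partial_k\bigl((1+t_{k+1})\,\zeta(f)\bigr)\,,\qquad
  \zeta(\pi_kf-f)=(1+t_k)\,\partial_k\,\zeta(f)\,.
\end{equation}
Recall that $\pi_k\OO_w=\OO_{\max(w,ws_k)}$ \cite{LS,KK}. By \eqref{E:dual} and
self-adjointness, this implies that
\begin{equation}\label{E:ideal}
  \pi_k\II_w-\II_w=\II_{ws_k}\qquad\text{if $ws_k>w$.}
\end{equation}

\begin{lemma}\label{L:RR}
Let $\tau=\prod_{i=1}^n(1+t_i)^{i-1}=\prod_{i=1}^{n-1}c(S_i)^{-1}$. Then
$\chi(f)=\int_X\zeta(f)\,\tau$ for all $f\in K(X)$.
\end{lemma}

\begin{proof}
The polynomial $\tau/(1+t_{k+1})$ is symmetric in $t_k$ and $t_{k+1}$, so it
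equals $\partial_k\tau$. Using \eqref{E:ops} we get
\[ \int_X\zeta(\pi_kf)\,\tau=\int_X(1+t_{k+1})\,\zeta(f)\,\partial_k\tau
   =\int_X\zeta(f)\,\tau\,. \]
The integral equals $1$ when $f$ is the class of a point. It therefore equals
$1=\chi(\OO_w)$ when $f=\OO_w$, for every $w$.
\end{proof}

\begin{lemma}\label{L:classes}
Let $\rho:Z_w(F)\to X$ be the projection. Then
\[ \zeta(\OO_w)=\rho_*\prod_{i=1}^n c(U_{i,\,w(i)})\qquad\text{and}\qquad
   \zeta(\II_w)=\rho_*\prod_{i=1}^n c(U_{i-1,\,w(i)-1})\,. \]
\end{lemma}

\begin{proof}
We build the array from $U_{0j}=F_j$ and $U_{in}=V$ by visiting the cells
$(i,j)$, $1\leq i,j\leq n$, row by row and from right to left in each row. At
the cell $(i,j)$ we choose $U_{i,j-1}$ between $U_{i-1,j-1}$ and $U_{ij}$. The
choice is forced by dimensions unless $(i,j)$ belongs to the diagram
\[ D=\{(i,j): j<w(i)\text{ and } i<w^{-1}(j)\}\,. \]
Just before the visit, the distinct spaces among
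\[ U_{00},\dots,U_{i-1,0},\ U_{i-1,1},\dots,U_{i-1,j},\ U_{ij},\dots,U_{in} \]
form a complete flag. If $(i,j)\in D$, the visit replaces the member
$U_{i-1,j}$ of this flag, of dimension $k$ say, with the space $U_{i,j-1}$,
which varies freely in a fiber of $p_k$. Other visits leave the flag unchanged.
The first flag is $F$ and the last is $S$. Since $|D|=\ell(w)$ and the image of
$\rho$ contains $X^\circ_w(F)$, the variety $Z_w(F)$ is the Bott-Samelson
variety of a reduced word for $w$ (compare \cite{Ma}).

Start with the class of a point, and apply \eqref{E:ops} and \eqref{E:ideal}
along this word. The factor $1+t_{k+1}$ is evaluated on the flag before the
visit, and the factor $1+t_k$ on the flag after it. Base change and the
projection formula give
\[ \zeta(\OO_w)=\rho_*\!\!\prod_{(i,j)\in D}\!\! c(U_{ij}/U_{i-1,j})\,,\qquad
   \zeta(\II_w)=\rho_*\!\!\prod_{(i,j)\in D}\!\! c(U_{i,j-1}/U_{i-1,j-1})\,. \]
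Fix a column $j=w(h)$. If $i<h$ and $(i,j)\notin D$, then both quotients are
zero. The products in column $j$ may therefore be taken over all $i<h$. They
telescope to $c(U_{h-1,j})=c(U_{hj})$ and $c(U_{h-1,j-1})$, respectively.
\end{proof}

\begin{prop}\label{P:virtual}
We have $(-1)^d\kappa=\int_Y c(\cB)/c(\cA)$.
\end{prop}

\begin{proof}
Write $\cA^a_i=(W^a_i)^\perp$. The fiber product $Y$ is transverse, so Lemmas
\ref{L:RR} and \ref{L:classes} give
\[ \kappa=\int_Y\ \prod_{a,i}c(W^a_i)\ \prod_{i=1}^{n-1}c(S_i)^{-1}\,. \]
Dualizing all the bundles multiplies this integral by $(-1)^d$. Now use the
identity $c(W^*)=c(W^\perp)^{-1}$ and the isomorphism
$\cB\cong\bigoplus_{i=1}^nS_{i-1}^\perp$.
\end{proof}

\section{General position and the proof of Theorem~\ref{T:general}}
\label{S:general}

\subsection{Chains and arrows}

Our induction enlarges the flag $S$, so we need more general chains of
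subspaces. For a sequence $\mathbf d=(0\leq d_1\leq\dots\leq d_n=n)$, let
$\Fl(\mathbf d)$ be the variety of chains
$0=S_0\subset S_1\subset\dots\subset S_n=V$ with $\dim S_i=d_i$.

Let $(S,F)$ and $(S',F')$ be points of $\Fl(\mathbf d)\times P$. They have the
\emph{same position} if $(S,F^a)$ and $(S',F'^{\,a})$ lie in the same
$\GL(V)$-orbit for each $a$. There are finitely many such orbits, so all
general points of an irreducible subvariety have the same position.

An \emph{arrow} from $(S,F)$ to $(S',F')$ is a nonzero tuple
$\phi\in\End(V)^m$, taken up to a scalar, such that
\[ \sum_a\phi_a=0\,,\qquad \phi_a(S_i)\subset S'_{i-1}\,,\qquad
   \phi_a(F^a_j)\subset F'^{\,a}_{j-1} \]
for all $a$ and all $i,j\geq1$. The \emph{kernel} of the arrow is the chain $K$
given by $K_0=0$ and
\[ K_i=\bigcap_{a}\phi_a^{-1}(S'_{i-1})\qquad(1\leq i\leq n)\,. \]
Thus $K_i\supset S_i$. We call the arrow \emph{tight} if $K=S$.

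\begin{lemma}\label{L:tight}
Fix $(S,F)$. The variety of triples $(S',F',\phi)$, where $(S',F')$ has the
same position as $(S,F)$ and $\phi$ is a tight arrow from $(S,F)$ to $(S',F')$,
has dimension at most $\dim P-1$.
\end{lemma}

\begin{proof}
Fix $S'$ as well, and let $Q\subset\GL(V)$ be its stabilizer. The space
\[ \mathfrak n=\{\psi\in\End(V):\psi(S_i)\subset S'_{i-1}
   \text{ for all $i\geq1$}\} \]
has the same dimension as $\Fl(\mathbf d)$. Let $M_a$ be the variety of pairs
$(G,\psi)\in X\times\mathfrak n$ such that $(S',G)$ is in the orbit of
$(S,F^a)$ and $\psi(F^a_j)\subset G_{j-1}$ for all $j$.

Let $c_a$ be the codimension of this orbit in $\Fl(\mathbf d)\times X$. The
flags $G$ that occur form a $Q$-orbit of dimension $N-c_a$. For each of them,
the space of maps $\psi$ is isomorphic to the intersection of the nilradicals
of the parabolic subalgebras that stabilize $S$ and $F^a$. Under the trace form
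this intersection is the annihilator of the sum of the two subalgebras, so it
has dimension $c_a$. Hence $M_a$ is smooth of dimension $N$. The group $Q$ acts
on it by $q(G,\psi)=(qG,q\psi)$.

We claim that the sum map $\sigma:M_1\times\dots\times M_m\to\mathfrak n$ is a
submersion at each tuple that represents a tight arrow. The space $\mathfrak n$
is spanned by the maps $x\otimes\eta$ with $x\in S'_i$ and $\eta\in S_i^\perp$,
for $1\leq i<n$. By tightness we can write
$\eta=\sum_a\theta_a\circ\phi_a$ with $\theta_a\in(S'_{i-1})^\perp$. The
endomorphism $\xi_a=x\otimes\theta_a$ kills $S'_{i-1}$ and has image in $S'_i$,
so it lies in the Lie algebra of $Q$. The derivative of $\sigma$ along
$(\xi_1,\dots,\xi_m)$ is $\sum_a\xi_a\phi_a=x\otimes\eta$. This proves the
claim.

The tight tuples in $\sigma^{-1}(0)$ therefore form a variety of dimension at
most $mN-\dim\Fl(\mathbf d)$. Letting $S'$ vary and dividing by scalars, we
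obtain the bound $mN-1=\dim P-1$.
\end{proof}

\subsection{Recurrent families}

By a \emph{family} we mean an irreducible closed subvariety
$\cS\subset\Fl(\mathbf d)\times P$ that maps onto $P$. We call $\cS$
\emph{recurrent} if for every $F\in P$ and every $s'\in\cS$ there is an arrow
to $s'$ from some point $(S,F)\in\cS$. Chains and arrows vary in projective
varieties, so the pairs $(F,s')$ with this property form a closed set. It is
thus enough to check the condition on a dense set of pairs.

\begin{prop}\label{P:recurrent}
No family is recurrent.
\end{prop}

\begin{proof}
Suppose otherwise. Among the recurrent families with $d_1+\dots+d_n$ maximal,
choose one, $\cS$, of minimal dimension. Consider the projective variety of
triples $(s,s',\phi)$, where $s=(S,F)$ and $s'$ are in $\cS$ and $\phi$ is an
arrow from $s$ to $s'$. Some irreducible component $W$ of it maps onto
$P\times\cS$ under $(s,s',\phi)\mapsto(F,s')$. In particular
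\begin{equation}\label{E:lower}
  \dim W\geq\dim P+\dim\cS\,.
\end{equation}

We first show that the source map $W\to\cS$, $(s,s',\phi)\mapsto s$, is onto.
Its image $\cS_1$ is a family. Over every $F\in P$ it contains the source of an
arrow to any prescribed point of $\cS$, and so to any prescribed point of
$\cS_1$. Hence $\cS_1$ is recurrent, and $\cS_1=\cS$ by minimality.

Next we show that the general arrow in $W$ is tight. On a dense open subset
$W^\circ\subset W$ the kernel $K(\omega)$ of $\omega\in W^\circ$ has a constant
dimension vector $\mathbf k$, with $k_i\geq d_i$ for all $i$. Let
$\cK\subset\Fl(\mathbf k)\times P$ be the closure of the set of pairs
$(K(\omega),F)$, where $\omega\in W^\circ$ has source $(S,F)$. This is a
family, and we claim that it is recurrent.

Let $(F,\omega')$ be a general point of $P\times W^\circ$, and let $(S',F')$ be
the source of $\omega'$. Since the source map is onto, $(F,(S',F'))$ is a
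general point of $P\times\cS$. It is therefore the image of some
$\omega\in W^\circ$. The arrow $\phi$ of $\omega$ satisfies
\[ \phi_a\bigl(K_i(\omega)\bigr)\subset S'_{i-1}\subset K_{i-1}(\omega')\,, \]
so it is also an arrow from $(K(\omega),F)$ to $(K(\omega'),F')$. The pairs
$(F,(K(\omega'),F'))$ obtained in this way are dense in $P\times\cK$, which
proves the claim. The maximality of $\sum d_i$ now gives $\mathbf k=\mathbf d$.
So all arrows in $W^\circ$ are tight.

Finally, the source and the target of a general point of $W$ are both general
points of $\cS$, so they have the same position. Lemma~\ref{L:tight} then shows
that $\dim W\leq\dim\cS+\dim P-1$. This contradicts \eqref{E:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:general}}

The points of $P\times\cS$ at which the conclusion fails form a closed set.
Suppose that this set is all of $P\times\cS$, and choose such a family $\cS$ of
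minimal dimension. Form the projective variety of triples
$((S,F),(S',F'),\phi)$ with both points in $\cS$, where $\phi$ is a nonzero
tuple as in the theorem, up to a scalar. Let $W$ be a component that maps onto
$P\times\cS$. As in the previous proof, the image of the source map of $W$ is
again a counterexample, so it equals $\cS$. At a general point of $W$, the
points $(S,F)$ and $(S',F')$ therefore have the same position.

At such a point, fix $a$. There are a permutation $u$ and bases $(f_j)$ and
$(f'_j)$, adapted to $F^a$ and $F'^{\,a}$, such that
$S_i=\langle f_{u(1)},\dots,f_{u(i)}\rangle$ and
$S'_i=\langle f'_{u(1)},\dots,f'_{u(i)}\rangle$. With $j=u(i)$, the two maps
\[ S_i/S_{i-1}\to S'_i/S'_{i-1}\qquad\text{and}\qquad
   F^a_j/F^a_{j-1}\to F'^{\,a}_j/F'^{\,a}_{j-1} \]
induced by $\phi_a$ are given by the same matrix entry, namely the coefficient
of $f'_j$ in $\phi_a(f_j)$. For $a\neq r$ the second map is zero by hypothesis,
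and hence so is the first. Since $\sum\phi_a=0$, the first map also vanishes
for $a=r$, and then so does the second. Thus $\phi$ is an arrow. It follows
that $\cS$ is recurrent, contrary to Proposition~\ref{P:recurrent}. \qed

\section{Chern numbers and structure constants}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:chern}}

Consider
\[ \cS=\{(S,F)\in X\times P: S\in X_{w_a}(F^a)\text{ for all $a$}\}\,. \]
This is a $\GL(V)$-homogeneous fiber bundle over $X$ whose fiber is a product
of Schubert varieties, so it is irreducible. If $\cS$ does not map onto $P$,
then $Y$ is empty, and $\kappa=0$ by Proposition~\ref{P:virtual}. Assume that
it does.

The flags $E^a$ form a general point of the fiber of $\cS$ over $E$. The
conclusion of Theorem~\ref{T:general} is unchanged when $(S',F')$ is moved by
$\GL(V)$. It therefore holds for our general flags $F$ and
$(S',F')=(E,(E^a))$.

Let $\eta$ lie in the kernel of $\mu$ at a point of $Y$ with flag $S$, and form
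the maps \eqref{E:phi}. They have sum zero and map $S_i$ into $E_i$. Each
$\eta^a_i$ vanishes on $F^a_{w_a(i)-1}$, so $\phi_a(F^a_j)\subset E^a_j$. If
$a\neq r$, then $\eta^a_i$ vanishes on all of $F^a_{w_a(i)}$. This holds for
$a>r$ by the definition of $\cA^a_i$, and for $a<r$ because $\mu(\eta)=0$.
Hence $\phi_a(F^a_j)\subset E^a_{j-1}$ for $a\neq r$.
Theorem~\ref{T:general} gives $\phi_a=0$ for all $a$. Since
$e^a_1,\dots,e^a_n$ is a basis, $\eta=0$.

The rank of $U_{i,w(i)}^\perp$ is the number of $k>i$ with $w(k)>w(i)$, and the
rank of $U_{i-1,w(i)-1}^\perp$ is larger by one. Therefore
\[ \rank\cA=\sum_a\bigl(N-\ell(w_a)\bigr)+rn=N-d+rn\,. \]
The target of $\mu$ has rank $(N+n)+n(r-1)=N+rn$. So $\cE$ is a vector bundle
of rank $d$ with $c(\cE)=c(\cB)/c(\cA)$, and the theorem follows from
Proposition~\ref{P:virtual}. \qed

\subsection{Proof of Theorem~\ref{T:count}}

We may assume that $Y$ is nonempty. The constant section $(0,\lambda)$ of
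$\cB\oplus\OO_Y^{\,n(r-1)}$ induces a section of $\cE$. Because $\mu$ is
injective on fibers, the zero scheme of this section is isomorphic to the
subscheme of the total space of $\cA$ defined by
\begin{equation}\label{E:system}
  \mu(\eta)=(0,\lambda)\,.
\end{equation}
Let $Y^\circ\subset Y$ be the locus where $S\in X^\circ_{w_a}(F^a)$ for all
$a$. It is dense by Kleiman's theorem. We will show that \eqref{E:system}
defines a finite reduced scheme lying over $Y^\circ$.

Keep the flags $F^a$ fixed. Let $\Pi$ be the space of parameters $(e,\lambda)$
with $e^a_i\in E_i\smallsetminus E_{i-1}$ and $\lambda^a_i\neq0$, and let
$T\subset\cA\times\Pi$ be the subscheme defined by \eqref{E:system}. Since
$r\geq2$, at each point of $T$ the map $\phi_1$ carries $F^1$ into $E^1$ and is
nonzero on each successive quotient. So $\phi_1$ is invertible, and
$\phi_1(S_i)=E_i$ for all $i$.

Let $B$ be the stabilizer of $E$, with Lie algebra $\mathfrak b$. Moving the
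vectors $e^1_i$ by $b\in B$ replaces $\phi_1$ with $b\phi_1$ and changes
nothing else in \eqref{E:system}. The space $\mathfrak b\,\phi_1$ is the whole
fiber of $\cB$, and the parameters $\lambda$ move the remaining equations
freely. Hence at every point of $T$ the derivative of \eqref{E:system} along
$\Pi$ is surjective. The projection $T\to\cA$ is therefore smooth of relative
dimension $\dim\Pi-\rank\cA-d$. It follows that $T$ is smooth of dimension
$\dim\Pi$, and that its part over $Y\smallsetminus Y^\circ$ has smaller
dimension. By generic smoothness, the general fiber of $T\to\Pi$ is finite and
reduced and lies over $Y^\circ$. Its cardinality is
$\int_Yc_d(\cE)=(-1)^d\kappa$.

Over $Y^\circ$ we have $U^a_{ij}=S_i+F^a_j$ and
$S_i+F^a_{w_a(i)}=S_{i-1}+F^a_{w_a(i)}$. So \eqref{E:phi} identifies the fiber
of $\cA$ at $S$ with the space of tuples $(\phi_a)$ that satisfy (ii) and map
each $S_i$ into $E_i$. Equation \eqref{E:system} adds the condition
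$\sum\phi_a=0$ and condition (iii). \qed

\subsection{Structure constants and quiver coefficients}

By \eqref{E:consts}, Theorem~\ref{T:chern} applies to every constant
$c_{u,v}^w$, and both theorems apply to every constant $p_{u,v}^w$.

\begin{cor}
The number of increasing tableaux of a given shape that represent a given
permutation, and the number of $K$-theoretic factor sequences with given rank
conditions and shapes, are top Chern numbers of the bundles $\cE$ of
Section~\ref{S:bundle}.
\end{cor}

\begin{proof}
By \cite[Thms.~1 and 2]{BKSTY} these numbers are the absolute values of stable
Grothendieck coefficients and of quiver coefficients. The former are special
cases of the latter \cite{Bu2}, and quiver coefficients are structure constants
$c_{u,v}^w$ \cite{BSY}. Since $|c_{u,v}^w|=(-1)^dc_{u,v}^w$ by \cite{Br1}, the
claim follows from Theorem~\ref{T:chern}.
\end{proof}

\begin{cor}\label{C:sums}
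Let $u,v,w\in S_n$, and take $(m,r)=(3,2)$ in Theorem~\ref{T:count}.
\begin{enumerate}
\item For $(w_1,w_2,w_3)=(w_0u,w_0v,w)$ the number of solutions is
  $|p_{u,v}^w|$.
\item For $(w_1,w_2,w_3)=(w,w_0u,w_0v)$ the number of solutions is
  $\sum_{u'\geq u}|c_{u',v}^w|$, where $\geq$ is the Bruhat order on $S_n$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from \eqref{E:consts}. For the second, substitute
the expansion $\II^u=\sum_{u'\geq u}(-1)^{\ell(u')-\ell(u)}\OO^{u'}$ of
\cite{Br2} into $\kappa=\chi(\II_w\,\II^u\,\OO^v)$. By \cite{Br1}, every term
of $(-1)^d\kappa$ is then nonnegative.
\end{proof}

\end{document}
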